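\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Optimal Reputation-based Persuasion Platforms\\ and the Price of Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reputation-based persuasion platform of Arieli, Madmon and Tennenholtz, which chooses what a sender learns about its users and suspends the sender for lying on designated signals. They reduced the search for an optimal stationary policy to a non-convex program and left its solution open. We solve that program in closed form. We then drop stationarity and determine the optimal policy. On an explicit range of parameters it is a finite-state cycle that strictly beats every stationary policy: it may first pay the sender with user information, and it then demands truthful recommendations for a growing share of users. Outside that range a stationary policy is optimal. Finally, we let the platform use feedback in any way. Our policy remains optimal when an uninformed sender would serve all users, but not in general. We bound the gain over the stationary optimum for all policies based on the public history, and the bound is asymptotically attained in every market.
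\end{abstract}

\section{Introduction}

\paragraph{Reputation-based persuasion platforms} An online platform knows its users better than its sellers do, and it learns from reviews when a seller has sold a bad product. \citet{amt}, henceforth AMT, ask how a platform that cares about users should combine these two advantages. In their model a long-lived sender recommends products to a stream of myopic users. The platform sends it a signal about each user and marks some signals as \emph{truthful}. Selling a bad product after a truthful signal leads to permanent suspension.

AMT's main result (their Theorem 3) says that some optimal stationary policy is Pareto-efficient and treats the remaining signals as in the consumer-optimal segmentation of \citet{bbm}. This reduces the problem to a finite-dimensional non-convex program, which they approximate by exhaustive search for two user types. They leave its solution for future work, and they note that stationarity may itself be costly.

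\paragraph{The price of truth} Our analysis turns on one number. Let $\delta$ be the sender's discount factor and $\bar u$ its utility under suspension, and put
\[
c=\bar u+\frac{1-\delta}{\delta}.
\]
The sender is willing to be truthful exactly when its continuation utility is at least $c$, whichever users it faces. A stationary policy that asks for the truth must therefore concede $c$ at all times. A non-stationary policy has to concede it only just after asking, and it can pay an impatient sender early.

\paragraph{Our contribution} Let $\mu$ be the probability of a good product and $G$ the total surplus. Let $M$ and $b^*$ be the utility of an uninformed, myopic sender and the rate at which it lies.

First, the optimal stationary policy gives users exactly $G-\min\{M,\max\{\mu,c\}\}$ (Theorem~\ref{thm:stat}). This solves AMT's program for any number of types.

Second, we solve their model without the stationarity assumption (Theorem~\ref{thm:main}, our main result). Stationarity is costly if and only if $\mu<c<c^\dagger$, for an explicit $c^\dagger>M$. In that range we give the optimal value and a finite-state policy that attains it.

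Third, we allow arbitrary uses of feedback. Our policy stays optimal among \emph{all} policies if the uninformed sender serves every type, or if $c$ is small (Theorem~\ref{thm:all}). No policy based on the public history beats the stationary optimum by more than $(1-\delta)b^*$, and this is asymptotically tight in every market. Feedback can nevertheless help strictly, and for large enough $\delta$ we determine exactly when reputation has any value (Theorem~\ref{thm:public}). We do not determine the exact optimum over feedback-dependent policies for all parameters.

\paragraph{Paper structure} Section~\ref{sec:related} reviews related work. Section~\ref{sec:stat} presents the model and the stationary solution. Section~\ref{sec:char} characterizes the non-stationary optimum, and Section~\ref{sec:proof} proves the characterization. Section~\ref{sec:beyond} treats general policies, Section~\ref{sec:example} gives an example, and Section~\ref{sec:disc} concludes. The lemmas and Theorem~\ref{thm:public} are proved in the appendix.

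\section{Related Work}\label{sec:related}

The stage game is one of Bayesian persuasion \citep{kg}. The model and its translation into market segmentation \citep{bbm} are due to AMT. The inequality that drives Theorem~\ref{thm:stat} is the first of the $n$ incentive constraints in their Lemma 2. We observe that it implies the others.

Unequal patience is known to make optimal agreements non-stationary \citep{lp}. \citet{oz} show that contracts with an impatient agent generically oscillate. \citet{klm} obtain contracts that restart after a high shock, and \citet{bf} study non-monetary incentives under asymmetric discounting. The same force produces our cycles. Here the only currency is information about users, and the platform chooses both the probability of a restart and the users who trigger it. Our use of continuation utilities follows \citet{aps}, and our multiplier recursion is in the spirit of \citet{mm}. The use of feedback in Theorem~\ref{thm:public} rests on likelihood ratios, as in \citet{amp}.

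\citet{bq} study how public records can replace a sender's commitment power, and \citet{ae} study a sender who manages its reputation under censored feedback. \citet{gur} design disclosure and promotion policies for a platform facing a seller who learns about demand. In our setting the sender can commit within a period, and the platform uses user data as an incentive.

\section{Stationary Platforms}\label{sec:stat}

\subsection{The Model}

There are $n\ge2$ user types $0<\theta_1<\dots<\theta_n$, with a full-support prior $x^*$. A product is good with probability $\mu\in(0,1)$. A user of type $\theta$ gets $\theta$ from buying a good product, $-1$ from buying a bad one, and $0$ from not buying. The sender gets $1$ per sale. It recommends every good product and commits to a probability $p$ of recommending a bad one. We call $b=(1-\mu)p$ its \emph{lie rate}.

A user of type $\theta_j$ follows the recommendation if $b\le b_j:=\mu\theta_j$, and otherwise does not buy. As in AMT, the thresholds correspond to probabilities, so $b_n\le1-\mu$. A user who follows gets $b_j-b$, and the sender gets $\mu+b$. Put
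\[
v_j=\mu+b_j,\quad F_k(x)=\sum_{j\ge k}x_j,\quad M_k=v_kF_k(x^*),\quad M=\max_kM_k,\quad G=\sum_jx^*_jv_j .
\]
Let $k^*$ be the least index with $M_{k^*}=M$, and let $b^*=b_{k^*}$ and $g=G-M$. Then $\mu<M<G\le1$. The two utilities sum to at most $G$, with equality when all users follow. We call such a period \emph{efficient}.

In each period $t=0,1,\dots$ the sender is active or suspended, and knows which. An active period proceeds as follows.
\begin{enumerate}
\item A new user is drawn from $x^*$. The platform sees the type and sends the sender one of finitely many signals.
\item The sender commits to a lie rate. The quality is drawn, the sender recommends, and the user decides.
\item Both long-lived players observe feedback, which is \emph{bad} if a bad product was bought and \emph{good} otherwise.
\item The platform may suspend the sender forever. The sender then gets $\bar u<M$ per period and users get $0$.
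\end{enumerate}
The sender maximizes its normalized $\delta$-discounted utility, where $0<\delta<1$. We write $\beta=(1-\delta)/\delta$, so that $c=\bar u+\beta$. The platform commits to its policy, and its utility $U_P$ is the limit superior of the average expected user utility.

\begin{definition}
A \emph{policy} chooses signaling schemes and suspensions as a function of past types, signals, feedback and the platform's lotteries. It is \emph{public} if it uses only past signals, feedback and public lotteries. It is a \emph{schedule} if the signaling scheme and a set of truthful signals depend only on past signals and public lotteries, and the sender is suspended exactly when bad feedback follows a truthful signal. A schedule is \emph{stationary} if the scheme and the set never change.
\end{definition}

Stationary schedules are AMT's policies. A sender is \emph{obedient} if it plays $b=0$ on truthful signals and is greedy on the others, with ties broken toward the lowest type. A schedule is \emph{incentive-compatible} (IC) if obedience is a best response. Our constructions specify a best response. The upper bounds in Section~\ref{sec:dyn} hold for every best response.

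A lie rate in $(0,b_1)$ gives the same distribution of outcomes as a lottery between $0$ and $b_1$. We therefore assume that the sender, who may randomize, never uses such a rate. Let $\F_t$ be its information at the start of period $t$. Given $\F_t$, let $R_t$ be its expected utility in period $t$ and $w_t$ its continuation utility, so that
\begin{equation}\label{eq:pk}
w_t=(1-\delta)R_t+\delta\,\E[w_{t+1}\mid\F_t].
\end{equation}
Let $I_t$ indicate that the sender is active and plays $b=0$, and let $a_t=\E[I_t\mid\F_t]$.

\begin{lemma}\label{lem:truth}
(1) Under any policy and any best response, $\bar u\le w_t\le G$ and
\[
\E[I_t(w_{t+1}-c)\mid\F_t]\ge0 .
\]
(2) A schedule is IC if and only if the obedient continuation utility after every truthful signal of positive probability is at least $c$.
\end{lemma}

\subsection{Market Segmentation}

The lie rate $b$ acts as the price $\mu+b$ in a market with valuations $v_j$. We use the following part of Theorem 1 of \citet{bbm}. \emph{For every market $x$ and every $f\in[\max_kv_kF_k(x),\sum_jx_jv_j]$, there is a finite segmentation of $x$ with producer surplus $f$ in which the lowest valuation of each segment is an optimal price.} The \emph{BBM segmentation} is the one with the smallest such $f$. Define
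\[
\phi(\alpha)=\max_k\,(M_k-b_k\alpha),\qquad \alpha\in[0,1].
\]
This function is convex, piecewise linear and strictly decreasing, with $\phi(0)=M$ and $\phi(1)=\mu$. Also $\phi(\alpha)\ge M-b^*\alpha$, with equality for small $\alpha$.

\begin{lemma}\label{lem:static}
(1) Under any signaling scheme, a sender that plays $0$ with total probability $\alpha$, and $b_k$ otherwise, gets at least $M_k-b_k\alpha$.

(2) Let either $f=\phi(\alpha)$, or $\alpha=0$ and $f\in[M,G]$. There is a scheme whose truthful signal has probability $\alpha$, and under which obedience is efficient and gives the sender $f$. In the first case, the truthful signal is sent for the top $\alpha$-quantile of types and the rest receives its BBM segmentation.
\end{lemma}

\subsection{Optimal Stationary Policy}

\begin{theorem}\label{thm:stat}
Let $V^*=\min\{M,\max\{\mu,c\}\}$. The maximal platform utility over IC stationary schedules is $G-V^*$. It is attained by sending a truthful signal with probability $(M-V^*)/(M-\mu)$, independently of the user's type, and otherwise applying the BBM segmentation of $x^*$.
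\end{theorem}

\begin{proof}
Let $V\ge\mu$ be the sender's utility under an IC stationary schedule. If truthful signals have positive probability, then $V\ge c$ by Lemma~\ref{lem:truth}. Otherwise $V\ge M$. Hence $V\ge V^*$, and $U_P\le G-V\le G-V^*$. The proposed policy is efficient and gives the sender $V^*$. Either it has no truthful signal or $V^*\ge c$, so it is IC.
\end{proof}

This policy has the two properties asserted in AMT's Theorem 3. Its truthful posterior is $x^*$. Thus the tilt toward hard-to-persuade users that AMT observe numerically is not forced by optimality.

\section{Non-stationary Platforms}\label{sec:dyn}

\subsection{Optimal Schedule Characterization}\label{sec:char}

Our optimal schedule keeps a clock $i$, the number of periods since the last truthful signal. At clock $i$ it sends a truthful signal with probability $\alpha_i$ and gives the sender $f_i$. A truthful signal resets the clock to $0$.

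\begin{definition}
A \emph{cycle} is a sequence $(\alpha_i,f_i)_{i\ge0}$ with $\alpha_i\in[0,1]$ and $\phi(\alpha_i)\le f_i\le G$, such that the numbers $m_i=\prod_{j<i}(1-\alpha_j)$ have a finite sum. Its \emph{mean} is $\sum_im_if_i/\sum_im_i$. Put
\[
A_\lambda=\sum_im_i(f_i-\lambda),\qquad B=\sum_i\delta^im_i(f_i-c).
\]
The cycle is \emph{feasible} if $B\ge0$. It is \emph{implementable} if $\alpha_i=0$ or $f_i=\phi(\alpha_i)$ whenever $m_i>0$.
\end{definition}

Since $\sum_im_i\alpha_i=1$, every cycle satisfies
\begin{equation}\label{eq:coercive}
A_\lambda\ge(M-\lambda)\sum_im_i-b^* .
\end{equation}
For $\lambda\le M$ and $u\ge0$, let $D_\lambda(u)$ be the supremum of $uB-A_\lambda$ over all cycles. This is a finite, convex, Lipschitz function of $u$. Splitting off the first period gives
\begin{equation}\label{eq:bellman}
D_\lambda(u)=\max_{\alpha\in[0,1],\ \phi(\alpha)\le f\le G}\big\{\lambda-f+u(f-c)+(1-\alpha)D_\lambda(\delta u)\big\}.
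\end{equation}
Finally, let $N=\lfloor b^*/g\rfloor$, let $e_i=g$ for $i<N$ and $e_N=b^*-Ng$, and put
\[
c^\dagger=M+(1-\delta)\sum_{i=0}^N\delta^ie_i .
\]
This is the sender's utility when a total bonus of $b^*$ is added to $M$ as early as possible. Note that $M<c^\dagger<G$ and $c^\dagger\le M+(1-\delta)b^*$.

\begin{theorem}\label{thm:main}
If $c\le\mu$ or $c\ge c^\dagger$, the policy of Theorem~\ref{thm:stat} is optimal among all schedules.

If $\mu<c<c^\dagger$, the maximal platform utility over schedules is $G-\lambda^*$, where $\lambda^*$ is the unique $\lambda\in(\mu,M)$ with $\min_{u\ge0}D_\lambda(u)=0$. Moreover $\lambda^*<V^*$, so no stationary schedule is optimal. Let $D=D_{\lambda^*}$, let $\eta$ be its least zero, and let $u_i=\eta\delta^i$. The optimum is attained by a cycle with $B=0$ that obeys the following rules whenever $m_i>0$.
\begin{enumerate}
\item \emph{Reward.} If $u_i\ge1$, then $\alpha_i=0$. If $u_i>1$, then $f_i=G$: the user's type is fully revealed.
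\item \emph{Protection.} If $u_i<1$, then $f_i=\phi(\alpha_i)$ and $\alpha_i$ minimizes $\phi(\alpha)+r_i\alpha$, where $r_i=D(u_{i+1})/(1-u_i)$.
\end{enumerate}
Every cycle with $B=0$ that obeys these rules is optimal. In such a cycle $\alpha_i$ is nondecreasing, and it either reaches $1$ or is eventually a positive constant. Hence the schedule needs only finitely many states.
\end{theorem}

The solution is thus determined by the two scalars $\lambda^*$ and $\eta$, and $D_\lambda$ is easy to compute. For $\lambda<M$ and $c<G$, \eqref{eq:bellman} gives $D_\lambda(0)=\max_{\alpha>0}(\lambda-\phi(\alpha))/\alpha$. Starting from this number, $T$ iterations of \eqref{eq:bellman} give $D_\lambda(u)$ within $u\delta^T/(1-\delta)$, because $|B|\le1/(1-\delta)$. Each iteration inspects only the $O(n)$ vertices of $\phi$.

When $M\le c<c^\dagger$, stationary policies gain nothing from reputation, but the cycle does. Here $B=0$ forces $f_0>M$. So the optimal cycle starts by giving the sender more than its monopoly utility, in contrast with AMT's Theorem 3.

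\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first lemma turns cycles into schedules.

\begin{lemma}\label{lem:impl}
A feasible implementable cycle with mean $\lambda$ defines an IC schedule with $U_P=G-\lambda$.
\end{lemma}

The second turns an inequality about cycles into a bound on all schedules. For later use, let $\psi(\alpha)=v_1-b_1\alpha$, and define a \emph{$\psi$-cycle} as a cycle with $\psi$ in place of $\phi$.

\begin{lemma}\label{lem:cert}
Let $\eta\ge0$.

(1) If $\lambda\le M$ and $A_\lambda\ge\eta B$ for every cycle, then every schedule has $U_P\le G-\lambda$.

(2) If $\lambda\le v_1$ and $A_\lambda\ge\eta B$ for every $\psi$-cycle, then every policy has $U_P\le G-\lambda$.
\end{lemma}

The next two lemmas supply such inequalities.

\begin{lemma}\label{lem:thr}
If $c<c^\dagger$, some feasible cycle has mean below $M$. If $c\ge c^\dagger$, every cycle satisfies $A_M\ge\delta^{-N}B$.
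\end{lemma}

\begin{lemma}\label{lem:dual}
If $\mu<c<c^\dagger$, some feasible cycle has minimal mean $\lambda^*$ among feasible cycles. We have $\mu<\lambda^*<M$, and there is $\eta\ge0$ such that $A_{\lambda^*}\ge\eta B$ for every cycle.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Users never get more than $G-\mu$ in a period, which settles the case $c\le\mu$. The case $c\ge c^\dagger$ follows from Lemmas~\ref{lem:cert} and~\ref{lem:thr}. Assume $\mu<c<c^\dagger$, take $\lambda^*$ and a minimizing cycle from Lemma~\ref{lem:dual}, and write $A=A_{\lambda^*}$. By Lemma~\ref{lem:cert}, no schedule exceeds $G-\lambda^*$.

\emph{The multiplier.} The minimizing cycle has $A=0\le B$, so $D\ge0$. By Lemma~\ref{lem:dual}, $D$ has a zero. As $\sum_im_i\ge1$, $D_\lambda(u)$ increases in $\lambda$ at rate at least $1$, so $\lambda^*$ is the unique root in the statement. The cycle with $(\alpha_0,f_0)=(1,\mu)$ shows that $D(0)\ge\lambda^*-\mu>0$. Hence the least zero $\eta$ is positive, and $D>0$ on $[0,\eta)$. From $0=D(\eta)\ge\eta B$ we get $B=0$, and the minimizing cycle attains $D(\eta)$.

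\emph{The two rules.} If $m_i>0$, the tail of the cycle from clock $i$ is itself a cycle. Denote its two sums by $A^i$ and $B^i$. This tail attains $D(u_i)$, since otherwise replacing it would give a value above $D(\eta)$. So $(\alpha_i,f_i)$ attains the maximum in \eqref{eq:bellman} at $u_i$. There the coefficient of $f$ is $u_i-1$, and $D(u_{i+1})>0$. The maximizers are therefore exactly those described by the two rules. In particular the cycle is implementable, and it attains $G-\lambda^*$ by Lemma~\ref{lem:impl}.

Conversely, for a cycle that obeys the rules, iterating \eqref{eq:bellman} and using $m_i\to0$ gives $\eta B-A=D(\eta)=0$. If $B=0$, its mean is $\lambda^*$. The rest of the proof applies to any such cycle.

\emph{Continuation utilities fall.} We have $m_1>0$, since $\alpha_0=1$ would force $f_0=\mu$ and $B<0$. The number $B^i$ is a subgradient of the convex function $D$ at $u_i$, so it is nonincreasing in $i$. Also $B^1<0=B^0$, because $D(u_1)>D(u_0)$. Put $W_i=c+(1-\delta)B^i$ and $K_i=\delta B^i-A^i$. The identities
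\[
A^i=f_i-\lambda^*+(1-\alpha_i)A^{i+1},\qquad B^i=f_i-c+\delta(1-\alpha_i)B^{i+1}
\]
give $K_i=\lambda^*-W_i+(1-\alpha_i)K_{i+1}$. Since $m_iK_i\to0$,
\[
m_iK_i=\sum_{j\ge i}m_j(\lambda^*-W_j).
\]
As $K_0=0$, the number $\lambda^*$ is the $m$-weighted mean of $c=W_0>W_1\ge W_2\ge\cdots$. Thus $\lambda^*<c$, and so $\lambda^*<V^*$. Every proper tail has a strictly smaller weighted mean, so $K_i>0$ whenever $i\ge1$ and $m_i>0$.

\emph{Protection rises.} Suppose that $u_i<1$ and $m_{i+2}>0$. The tail from $i+2$ is a candidate for $D(u_{i+1})$ and attains $D(u_{i+2})$. Hence
\[
r_i\ \ge\ \frac{K_{i+2}}{1-u_i}-\delta B^{i+2}\ >\ \frac{K_{i+2}}{1-u_{i+1}}-\delta B^{i+2}\ =\ r_{i+1}.
\]
Adding the optimality inequalities for $\alpha_i$ and $\alpha_{i+1}$ gives $\alpha_i\le\alpha_{i+1}$. If instead $m_{i+1}>0=m_{i+2}$, then $\alpha_{i+1}=1\ge\alpha_i$.

Suppose finally that $\alpha_i$ never reaches $1$. Then $r_i$ is strictly decreasing. On each of the open intervals into which $b_1,\dots,b_n$ cut the line of values of $r$, the minimizer of $\phi(\alpha)+r\alpha$ is unique and constant. So $\alpha_i$ is eventually constant, and the constant is positive because $\sum_im_i<\infty$.
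\end{proof}

\subsection{Beyond Schedules}\label{sec:beyond}

A general policy may keep hidden scores, tolerate some bad reviews, or condition its response on the type of the reviewer. In three cases none of this helps. Let
\[
\hat\alpha=\max_{k\ge2}\frac{(M_k-v_1)^+}{b_k-b_1}<1,
\]
so that $\phi=\psi$ on $[\hat\alpha,1]$.

\begin{theorem}\label{thm:all}
The optimal schedule is optimal among all policies if $c\le\mu$, if $k^*=1$, or if $d=c-\mu$ satisfies $0<d\le b_1(1-\hat\alpha)/(1+\delta(1-\hat\alpha))$. In the last case the optimal platform utility is
\[
G-\mu-\frac{b_1d}{b_1+(1-\delta)d}.
\]
\end{theorem}

\begin{proof}
The bound $G-\mu$ holds for all policies. If $k^*=1$, then $\phi=\psi$, so the inequalities of Lemmas~\ref{lem:thr} and~\ref{lem:dual} can be used in Lemma~\ref{lem:cert}(2).

In the last case, let $\eta=b_1/(b_1+(1-\delta)d)<1$ and $\lambda=\mu+\eta d\le v_1$. Take $1-\alpha_0=d/(b_1-\delta d)\le1-\hat\alpha$, $\alpha_1=1$ and $f_i=\phi(\alpha_i)$. This cycle has $B=0$ and mean $\lambda$. For any $\psi$-cycle, with $u_i=\eta\delta^i$,
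\begin{align*}
A_\lambda-\eta B&\ge\sum_im_i\big[(u_i-\eta)d+(1-u_i)b_1(1-\alpha_i)\big]\\
&=\sum_im_{i+1}\big[(u_{i+1}-\eta)d+(1-u_i)b_1\big]
=(b_1-\eta d)\sum_im_{i+1}(1-\delta^i)\ge0,
\end{align*}
where we used $\eta(b_1-\delta d)=b_1-\eta d$. Now apply Lemmas~\ref{lem:impl} and~\ref{lem:cert}(2).
\end{proof}

Otherwise feedback can help, because a bad review makes it more likely that the sender targeted high types. For $\mu<c<G$, let $T_\alpha(z)=(1-\delta)\phi(\alpha)+\delta(\alpha c+(1-\alpha)z)$ and define
\[
\ell=\min_{\alpha\in[0,1]}\frac{(1-\delta)\phi(\alpha)+\delta\alpha c}{1-\delta+\delta\alpha},\qquad
\bar\ell=\min_{\alpha\in[0,1]}\frac{T_\alpha(\ell)+\alpha c}{1+\alpha}.
\]
Then $\ell$ is the fixed point of the contraction $\min_\alpha T_\alpha$, and $\ell\le\bar\ell<c$. Both minima are attained at vertices of $\phi$, endpoints included.

\begin{theorem}\label{thm:public}
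\leavevmode
\begin{enumerate}
\item Every public policy satisfies $U_P\le G-\bar\ell$ if $\mu<c<G$, and $U_P\le G-M$ if $c\ge G$. In all cases,
\[
U_P\le G-V^*+(1-\delta)b^* .
\]
\item Fix the types, $x^*$ and $\mu$, and let $\bar u=M-\beta$. As $\delta\to1$, the optimal schedule has utility $G-V^*+(1-o(1))(1-\delta)b^*$.
\item Suppose that $k^*\ge2$ and $\delta\ge\delta_0:=b_1v_{k^*}/(b^*v_1)$. Some public policy beats the one-shot optimum $G-M$ if and only if $c<\min\{G,\,M+\beta b^*\}$.
\end{enumerate}
\end{theorem}

In part 3 we have $\delta_0<1$, and the threshold is strictly above $c^\dagger$. Between the two thresholds, schedules gain nothing from reputation while public policies do.

\subsection{A Numerical Example}\label{sec:example}

We use one of AMT's instances: $\mu=\frac12$, $(\theta_1,\theta_2)=(0.1,0.7)$, $x^*=(0.3,0.7)$ and $\bar u=0.1$. Here $M=0.595$, $G=0.76$, and
\[
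\phi(\alpha)=\max\{0.595-0.35\alpha,\ 0.55-0.05\alpha\},
\]
with a kink at $\alpha=0.15$. Let $\delta=\frac23$. Then $c=0.6>M$, so the best stationary policy ignores reputation and gives users $0.165$.

Consider the two-state cycle with $(\alpha_0,f_0)=(0,\frac{179}{260})$ and $(\alpha_i,f_i)=(0.15,0.5425)$ for $i\ge1$. It has $B=0$ and mean $\frac{73}{130}$. Checking $\alpha\in\{0,0.15,1\}$ gives $\ell=\frac{289}{520}$ and $\bar\ell=\frac{73}{130}$. By Theorem~\ref{thm:public}, this cycle is optimal among all public policies. It gives users $0.1985$ (to four decimals), about $20\%$ more than any stationary policy.

\section{Discussion}\label{sec:disc}

We solved AMT's platform problem with and without stationarity. Their reason for stationarity is that identical users should not expect different utilities at different dates. The optimal cycle can meet this requirement ex ante: draw the initial clock with probabilities proportional to $m_i$. The clock is then a stationary process, and incentives are unchanged.

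What remains open is the exact optimum over feedback-dependent policies when $k^*\ge2$ and $c$ is intermediate. For public policies, Theorem~\ref{thm:public} locates it within $(1-\delta)b^*$. For non-public policies in this range, averaging \eqref{eq:pk} and using $w_t\ge\bar u$ gives $U_P\le G-\bar u$, so the gain over the stationary optimum is at most $\beta$. We do not know whether this last bound is tight.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:truth}}

(1) We have $R_t\le G$, so $w_t\le G$. Always playing $b^*$ yields $M$ in each active period and $\bar u$ in the others, so $w_t\ge\bar u$.

Consider a point at which the sender plays $0$ with expected continuation utility $W$, and let it play $b_1$ instead. All users still follow, so its current utility rises by $b_1$. Feedback is bad with probability $b_1$, independently of the type and of the platform's history. After good feedback, the platform's information has the same distribution as under $b=0$. The sender can then continue as if it had played $0$, and it gets $W$. After bad feedback it can secure $\bar u$. Optimality thus requires $(1-\delta)b_1\le\delta b_1(W-\bar u)$, that is, $W\ge c$.

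(2) By the one-shot deviation principle, it suffices to check each signal. At a non-truthful signal the continuation does not depend on the lie rate, so greedy play is optimal. At a truthful signal with continuation $W$, a lie rate $b$ that is followed by a share $F$ of users gains
\begin{equation}\label{eq:gain}
(1-\delta)\big(F(\mu+b)-\mu\big)-\delta Fb(W-\bar u)=-(1-\delta)\mu(1-F)-\delta Fb(W-c).
\end{equation}
This is nonpositive if $W\ge c$. If $W<c$, it is positive for $b=b_1$, since then $F=1$. \qed

\subsection{Proof of Lemma~\ref{lem:static}}

(1) With probability at least $F_k(x^*)-\alpha$, the sender plays $b_k$ against a type of index at least $k$. So it gets at least $\mu\alpha+v_k(F_k(x^*)-\alpha)=M_k-b_k\alpha$.

(2) The case $\alpha=0$ is the quoted result of \citet{bbm}. Otherwise, removing the top $\alpha$-quantile leaves mass $(F_k(x^*)-\alpha)^+$ on the types of index at least $k$. The BBM segmentation of the rest is efficient, and the sender gets $\mu\alpha+\max_kv_k(F_k(x^*)-\alpha)^+$. The term $k=1$ is nonnegative before taking the positive part, so this equals $\phi(\alpha)$. \qed

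\subsection{Proof of Lemma~\ref{lem:impl}}

At clock $i$, use the scheme of Lemma~\ref{lem:static}(2) for $(\alpha_i,f_i)$. The number $L$ of periods until a reset satisfies $\Prob(L>i)=m_i$. The obedient utility $w$ at clock $0$ therefore satisfies
\[
w-c=(1-\delta)B+\E[\delta^L](w-c).
\]
So $w\ge c$, and the schedule is IC by Lemma~\ref{lem:truth}. Every period is efficient and $\E L<\infty$. The renewal-reward theorem gives $U_P=G-\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:cert}}

Let $\varphi=\phi$ in case (1) and $\varphi=\psi$ in case (2). Let $\kappa_t$ be $G$ minus the expected user utility in period $t$, given $\F_t$. Then $R_t\le\kappa_t\le G$. We first show that
\begin{equation}\label{eq:floor}
\kappa_t\ge\varphi(a_t)-\varepsilon_t\quad\text{for some $\varepsilon_t\ge0$ with }\sum_t\E\varepsilon_t<\infty .
\end{equation}
Under suspension $\kappa_t=G$, so consider an active period.

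In case (2), a user of type $\theta_j$ gets $b_j$ if the sender plays $0$, and at most $b_j-b_1$ otherwise. Hence $\kappa_t\ge\mu+b_1(1-a_t)=\psi(a_t)$.

In case (1), let $\varepsilon_t$ be the conditional probability that the sender receives a truthful signal and plays $b>0$. The sender is greedy on the other signals, so Lemma~\ref{lem:static}(1) gives $R_t\ge\phi(a_t)-\varepsilon_t$. If $b\ge b_1$ is optimal at a truthful signal, the left side of \eqref{eq:gain} is nonnegative. Then $F(\mu+b)\ge\mu$, so $F\ge\mu$, and suspension follows with probability $Fb\ge\mu b_1$. Suspension happens at most once, so $\sum_t\E\varepsilon_t\le1/(\mu b_1)$. This proves \eqref{eq:floor}.

Let $D(u)$ be the supremum of $uB-A_\lambda$ over cycles with floor $\varphi$. As in \eqref{eq:coercive}, $\lambda\le\varphi(0)$ makes $D$ bounded on $[0,\eta]$. It satisfies \eqref{eq:bellman} with $\varphi$ in place of $\phi$, and $D(\eta)\le0$ by assumption. Put
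\[
\tilde\kappa_t=\max\{\kappa_t,\varphi(a_t)\}\in[\varphi(a_t),G],\qquad X_t=\frac{w_t-c}{1-\delta}.
\]
Define $\xi_0=\eta$. Let $\xi_{t+1}=\eta$ if $I_t=1$, and $\xi_{t+1}=\delta\xi_t$ otherwise. The process $P_t=\xi_tX_t-D(\xi_t)$ is bounded. Writing $\E_t$ for expectation given $\F_t$,
\begin{align*}
\E_tP_{t+1}&=\delta\xi_t\E_tX_{t+1}+(\eta-\delta\xi_t)\E_t[I_tX_{t+1}]-a_tD(\eta)-(1-a_t)D(\delta\xi_t)\\
&\ge\xi_t(X_t-\tilde\kappa_t+c)-(1-a_t)D(\delta\xi_t)\\
&\ge P_t+\lambda-\tilde\kappa_t .
\end{align*}
The first inequality uses \eqref{eq:pk}, $R_t\le\tilde\kappa_t$, Lemma~\ref{lem:truth}(1) and $D(\eta)\le0$. The second uses \eqref{eq:bellman} at $(\alpha,f)=(a_t,\tilde\kappa_t)$. Summing and using \eqref{eq:floor}, we get $\sum_{t<T}\E\kappa_t\ge T\lambda-O(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:thr}}

Let $c<c^\dagger$, and choose $\zeta\in(0,1)$ with $M+\zeta(c^\dagger-M)>c$. Use $(0,M+\zeta e_i)$ for $i\le N$, and $(\epsilon,\phi(\epsilon))$ afterwards. For small $\epsilon>0$ we have $\phi(\epsilon)=M-b^*\epsilon$, so $A_M=\zeta b^*-b^*<0$. As $\epsilon\to0$, $(1-\delta)B$ tends to $M+\zeta(c^\dagger-M)-c>0$. This proves the first claim.

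Since $B$ decreases in $c$, it suffices to prove the second claim for $c=c^\dagger$. Put
\[
u_i=\delta^{i-N},\qquad \gamma_i=u_i(c-M)-(u_i-1)^+g,\qquad S_j=\sum_{i\le j}\gamma_i .
\]
From $M-b^*\alpha_i\le f_i\le G$ we get
\[
(f_i-M)-u_i(f_i-c)\ge\gamma_i-(1-u_i)^+b^*\alpha_i .
\]
Multiply by $m_i=\sum_{j\ge i}m_j\alpha_j$ and sum over $i$. This gives
\[
A_M-\delta^{-N}B\ge\sum_jm_j\alpha_j\big[S_j-(1-u_j)^+b^*\big].
\]
We show that each bracket is nonnegative. For $i\le N$ we have $\gamma_i=g-u_i(G-c)\ge0$, because $G-c^\dagger\le\delta^Ng$. This handles $j\le N$. The definition of $c^\dagger$ gives $\sum_{i\ge0}\gamma_i=e_N+Ng=b^*$. So for $j\ge N$,
\[
S_j=b^*-\delta u_j\,\frac{c^\dagger-M}{1-\delta}\ge(1-u_j)b^* . \qed
\]

\subsection{Proof of Lemma~\ref{lem:dual}}

In the coordinates $m_i$ and $h_i=m_if_i$, cycles are described by $m_0=1$, $m_i\ge m_{i+1}\ge0$, $\sum_im_i<\infty$ and
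\[
M_km_i-b_k(m_i-m_{i+1})\le h_i\le Gm_i\qquad\text{for all }i,k .
\]
This set is convex, and $A_\lambda$ and $B$ are linear on it.

Let $\lambda^*$ be the infimum of the means of feasible cycles. By Lemma~\ref{lem:thr}, $\lambda^*<M$. By \eqref{eq:coercive}, $\sum_im_i$ is bounded along a minimizing sequence, so $A_{\lambda^*}\to0$ along it. Pass to a coordinatewise limit. It is a cycle by Fatou's lemma, and it is feasible by dominated convergence. Moreover,
\[
A_{\lambda^*}+b^*=\sum_i\big[h_i-\lambda^*m_i+b^*(m_i-m_{i+1})\big]
\]
is a sum of nonnegative terms. By Fatou's lemma the limit has $A_{\lambda^*}\le0$, so its mean is $\lambda^*$. All its $f_i$ are at least $\mu$, and feasibility forces $f_i\ge c>\mu$ for some $i$ with $m_i>0$. Hence $\lambda^*>\mu$.

Finally, $B\ge0$ implies $A_{\lambda^*}\ge0$. The cycle with $(\alpha_0,f_0)=(1,G)$ has $B=G-c>0$, so Slater's condition holds. The Lagrange multiplier theorem for convex programs gives $\eta$. \qed

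\subsection{Proof of Theorem~\ref{thm:public}}

\paragraph{Part 1} The case $c\le\mu$ is immediate, so let $c>\mu$. Under a public policy, the sender's optimal continuation utility depends only on the public history. Call period $t$ \emph{closed} if the sender is suspended or $w_t=G$. All later periods are then closed, and users get $0$ in them. Let $O_t$ be the event that period $t$ is not closed, let $O=\bigcap_tO_t$, and let $\pi_t=\Prob(O^c\mid\F_t)$. By L\'evy's zero--one law, $\pi_t\to0$ almost surely on $O$.

Given the current signal, let $W^+$ and $W^-$ be the sender's expected continuation utilities after good and bad feedback. Suppose that a lie rate $b\ge b_1$, followed by a share $F$ of users, is optimal. Comparing it with $0$ gives
\[
F\big(\mu+b-b(W^+-W^-)/\beta\big)\ge\mu .
\]
Since $W^--W^+\le G-\bar u$, it follows that
\[
Fb\ge\epsilon_0:=\frac{\mu b_1}{\mu+b_1(1+(G-\bar u)/\beta)} .
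\]
Also $1-Fb\ge\mu\ge\epsilon_0$. So whenever the sender plays $b>0$, both kinds of feedback have probability at least $\epsilon_0$.

Suppose that $w_t\ge z-\Lambda\pi_t$ for all $t$, with $z\le M$ and $\Lambda\ge0$. Whenever the sender plays $b>0$, both $W^+$ and $W^-$ are then at least $z-(\Lambda/\epsilon_0)\E[\pi_{t+1}\mid\F_t,\text{signal},b]$. Consider the deviation that keeps the choice $0$, replaces every other choice in period $t$ by $b_k$, and continues optimally. Applying Lemmas~\ref{lem:truth}(1) and~\ref{lem:static}(1) for each $k$, we obtain in every active period
\begin{equation}\label{eq:step}
w_t\ge T_{a_t}(z)-(\Lambda/\epsilon_0)\pi_t .
\end{equation}
If $c<G$, let $T=\min_\alpha T_\alpha$, whose fixed point is $\ell$. If $c\ge G$, define $T_\alpha$ by the same formula and let $T=T_0$, whose fixed point is $M$. In the latter case $I_t=1$ forces $w_{t+1}=G$, so $a_t\le\pi_t$ and $T_{a_t}(z)\ge T(z)-b^*\pi_t$. In both cases $T(z)\le M$, and suspended periods have $\pi_t=1$. Thus $w_t\ge T(z)-\Lambda'\pi_t$ for all $t$ and some constant $\Lambda'$.

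Start from $z=\bar u$ and $\Lambda=0$, and iterate. The iterates of $T$ converge to its fixed point. Using \eqref{eq:step} once more, we conclude that almost surely on $O$,
\begin{equation}\label{eq:liminf}
\liminf_tw_t\ge M\ \text{ if }c\ge G,\qquad \liminf_t\big(w_t-T_{a_t}(\ell)\big)\ge0\ \text{ if }c<G .
\end{equation}

Users get at most $\E[\mathbf 1_{O_t}(G-R_t)]$ in period $t$. Since $\Prob(O_t\setminus O)\to0$, \eqref{eq:pk} shows that the time averages of $\E[\mathbf 1_{O_t}R_t]$ and $\E[\mathbf 1_{O_t}w_t]$ differ by $o(1)$. If $c\ge G$, Fatou's lemma now gives $U_P\le(G-M)\Prob(O)$.

If $c<G$, the definition of $\bar\ell$ gives $\bar\ell-T_\alpha(\ell)\le\alpha(c-\bar\ell)$. By \eqref{eq:liminf} and Lemma~\ref{lem:truth}(1), on $O$,
\[
(\bar\ell-w_t)^+\le a_t(c-\bar\ell)+o(1)\le\E\big[(w_{t+1}-\bar\ell)^+\mid\F_t\big]+o(1).
\]
Insert this into $w_t=\bar\ell+(w_t-\bar\ell)^+-(\bar\ell-w_t)^+$, take expectations on $O_t$, and telescope. By bounded convergence, the time average of $\E[\mathbf 1_{O_t}w_t]$ is at least $\bar\ell\,\Prob(O)-o(1)$. Hence $U_P\le G-\bar\ell$.

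Finally, $\phi(\alpha)\ge M-b^*\alpha$ gives
\begin{equation}\label{eq:ell}
\ell\ge\min_\alpha\frac{(1-\delta)(M-b^*\alpha)+\delta\alpha c}{1-\delta+\delta\alpha}\ge\min\{M,c\}-(1-\delta)b^* ,
\end{equation}
which proves the last assertion of part 1.

\paragraph{Part 2} Here $c=M=V^*$. Let $L=N+1$, $\alpha=\sqrt{1-\delta}$ and $\rho=\delta\alpha/(1-\delta+\delta\alpha)$. Take $\delta$ so close to $1$ that $\phi(\alpha)=M-b^*\alpha$. Use $(0,M+e)$ for $L$ periods and $(\alpha,\phi(\alpha))$ afterwards, where
\[
e\sum_{i<L}\delta^i=\delta^{L-1}b^*\rho .
\]
Then $B=0$ and $Le\le b^*\rho$, so $e\le g$. The mean of this cycle is below $M$ by
\[
\frac{b^*-Le}{L+1/\alpha}\ge\frac{(1-\delta)b^*}{(\alpha+\delta)(1+L\alpha)}=(1-o(1))(1-\delta)b^* .
\]
Lemma~\ref{lem:impl} and part 1 complete the proof.

\paragraph{Part 3} If $c\ge M+\beta b^*$, the middle term of \eqref{eq:ell} is at least $M$. So part 1 gives the ``only if'' direction. For $c<M$, the ``if'' direction follows from Theorem~\ref{thm:stat}. Assume from now on that $M\le c<\min\{G,M+\beta b^*\}$.

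An \emph{episode} is a public policy of bounded random duration, at whose end an active sender receives continuation utility $M$, together with a best response that is efficient and never leads to suspension. Let $Y=\E\sum_t\delta^t(R_t-M)$ and $C=\E\sum_t(R_t-M)$, with both sums taken over the episode.

\emph{Step 1: an episode with $Y<0$.} Implement $(\alpha,\phi(\alpha))$ for one period, with $\alpha>0$ so small that $\phi(\alpha)=M-b^*\alpha$. After a non-truthful signal, end the episode. After a truthful signal, suspend the sender if feedback is bad. Otherwise run finitely many periods of the form $(0,f)$ that make its continuation utility exactly $c$. This is possible because $M\le c<G$. Obedience is optimal by \eqref{eq:gain}, and $Y=\alpha\big((c-M)/\beta-b^*\big)<0$.

\emph{Step 2: an episode with $Y<0$ and $C<0$.} Take an episode with $Y<0$ and $q=C/|Y|\ge0$. Choose $\rho\in(0,1]$ with $\gamma=\delta\rho|Y|<1$, and define a posterior $y$ by
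\[
F_k(y)=\frac{\mu+(1-\gamma)b_1}{\mu+(1-\gamma)b_k}.
\]
Build a new episode as follows. In its first period, induce $y$ with a small probability $\epsilon$, and apply the BBM segmentation to the remainder $x^*-\epsilon y$. If $y$ is followed by bad feedback, run the old episode with probability $\rho$. In all other cases, end.

At $y$, a lie rate $b$ followed by a share $F$ of users is worth $F(\mu+(1-\gamma)b)$, up to a positive affine transformation. So all the $b_k$ are optimal, and we let the sender choose $b_1$. In the remainder, the price $v_k$ earns $M_k-\epsilon v_kF_k(y)$, and $v_kF_k(y)$ increases in $k$. Since $k^*$ is the least maximizer of $M_k$, it stays optimal there for small $\epsilon$. The sender's utility is therefore that of playing $b^*$ at every signal. Consequently the new episode has
\[
Y'=-\epsilon F_{k^*}(y)b^*\gamma<0,\qquad C'=Y'+\epsilon b_1\gamma+\epsilon b_1\rho C .
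\]
Using $F_{k^*}(y)\ge v_1/v_{k^*}$ and $\delta\ge\delta_0$,
\[
\frac{C'}{|Y'|}=-1+\frac{b_1}{F_{k^*}(y)b^*}\Big(1+\frac q\delta\Big)\le q-(1-\delta_0).
\]
After finitely many repetitions the ratio is negative.

\emph{Step 3: repetition.} Precede this episode by $j$ periods without truthful signals. Let the first give the sender $M+\delta^j|Y|$ and the others $M$. For large $j$ this is implementable. The resulting episode has discounted excess $0$ and undiscounted excess $C+\delta^j|Y|<0$. Repeat it forever. The sender's value at each restart is the unique fixed point of a contraction, and $M$ is a fixed point because the discounted excess is $0$. So the prescribed behavior remains a best response. All periods are efficient, and by the renewal-reward theorem the sender's average utility is below $M$. Hence $U_P>G-M$. \qed

\end{document}
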